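\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\title{Flatness of bi-Hamiltonian structures of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

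\begin{document}
\maketitle

\begin{abstract}
A pair of compatible Poisson tensors is \textit{flat} if both tensors are constant in suitable local coordinates. We prove that a smooth pair, of any corank and with or without Jordan blocks, is flat if and only if its algebraic type is constant and it is flat to order $\lfloor (k+1)/a\rfloor$ at every point. Here $k$ and $a$ are the largest and the smallest positive Kronecker indices. This order is optimal for every type. We also find all types for which a bi-invariant density forces flatness, and all types for which flatness is detected by natural tensor fields. In particular, a conjecture of Gelfand and Zakharevich on the existence of such tensor fields fails already in dimension four.
\end{abstract}

\section{Introduction}

A \textit{bi-Hamiltonian structure} is a pair of Poisson tensors $\cP,\cQ$ such that all tensors of the pencil $\cP_\lambda:=\cP+\lambda\cQ$ are Poisson. Such pairs underlie many integrable systems. The Darboux theorem makes a single Poisson tensor of constant rank constant, but it has no unconditional analog for pairs. A structure is called \textit{flat} if $\cP$ and $\cQ$ are both constant in some chart around each point. This paper is about recognizing flat structures. Everything is real, local, and of class $C^\infty$.

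At a point, the pair splits into Jordan blocks, which are even-dimensional and carry an eigenvalue, and Kronecker blocks of dimensions $2k_i+1$. The numbers $k_i\ge0$ are the \textit{Kronecker indices}, and their number is the corank of the pencil. The list of blocks, with eigenvalues, is the \textit{type} of the pair. A flat structure has constant type, and in corank zero the converse holds by a theorem of F.-J.\,Turiel \cite{T94}.

For a single Kronecker block, I.\,Gelfand and I.\,Zakharevich \cite{GZ} and Turiel \cite{T99} reduced flatness to the existence of a polynomial family of Casimir functions. A.\,Izosimov \cite{Iz} turned this into an effective criterion: the structure is flat if and only if it is locally \textit{unimodular}, i.e., has a density preserved by the Hamiltonian vector fields of both brackets. Turiel \cite{T15} showed that in dimension at least five a first-order condition suffices. He also extended the density criterion to analytic structures of corank one and constant type, and mentioned an unpublished smooth version.

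In higher corank, unimodularity is not enough \cite{Iz}. In the absence of Jordan blocks, flatness is equivalent to flatness of an associated web (see \cite{T10} and \cite[Section 8]{Pan}), and W.\,Kry\'nski \cite{Kr} constructed canonical connections for such webs when all indices are equal. Gelfand and Zakharevich \cite[Section 1]{GZ} conjectured that for any list of indices there are finitely many natural tensor fields whose vanishing is equivalent to flatness. In the analytic category, Jordan blocks can be split off by Turiel's product theorem \cite{T11}, but the same paper shows that this theorem fails for smooth structures.

Our main result, Theorem \ref{main}, is an effective criterion for all smooth structures. Let $k$ be the largest index and $a$ the smallest positive index, and put
\[
N:=\left\lfloor \frac{k+1}{a}\right\rfloor \qquad (N:=0 \text{ if no index is positive}).
\]
Then a structure is flat if and only if it has constant type and, at each point, the $N$-jet of $(\cP,\cQ)$ is constant in some chart. The second condition amounts to the consistency of an explicit system of linear algebraic equations. For no type can $N$ be lowered.

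We then determine how far the two earlier kinds of criteria extend. Unimodularity implies flatness exactly when at most one index is positive and $0$, $1$ are not both indices (Theorem \ref{dens}). The Gelfand--Zakharevich conjecture, with ``natural'' understood as in Definition \ref{nat}, holds exactly when $k<2a$ (or no index is positive) and $0$, $1$ are not both indices (Theorem \ref{tens}). Along the way we prove a smooth product theorem (Theorem \ref{split}).

\section{Pencils of bivectors and their types}

In this section, we collect the linear algebra used below. Let $A,B$ be bivectors on a real vector space $V$. By the Jordan--Kronecker theorem \cite{Th}, the complexified pair is a direct sum of Jordan blocks, each with a dimension $2n$ and an eigenvalue in $\C\cup\{\infty\}$, and of Kronecker blocks with indices $k_1,\dots,k_r$. This type is uniquely determined and classifies the real pair. The rank of $A+\lambda B$ drops precisely at the eigenvalues; all other values of $\lambda$ are called \textit{regular}. We use two consequences of the normal form.

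\begin{itemize}
\item[(K)] There are polynomials $\alpha^i_\lambda=\sum_{l=0}^{k_i}\lambda^l\alpha^i_l$, $i=1,\dots,r$, with $(A+\lambda B)\alpha^i_\lambda=0$, whose coefficients $\alpha^i_l\in V^*$ are linearly independent. We call any such collection a \textit{minimal system}. For regular $\lambda$, it is a basis of $\Ker(A+\lambda B)$. The span of the $\alpha^i_l$ is isotropic for $A$ and $B$.
\item[(J)] If $\lambda_0$ is a finite eigenvalue, then the Smith form of $A+(\lambda_0+\mu)B$ over $\C[[\mu]]$ consists of units, zeros, and two entries $\mu^n$ for each Jordan block of dimension $2n$ with eigenvalue $\lambda_0$.
\end{itemize}

Let $\s_j(d)$ be the space of polynomials in $\lambda$ of degree at most $d$, with coefficients in $S^jV^*$, whose value at each regular $\lambda$ lies in $S^j\Ker(A+\lambda B)$.

\begin{lemma}\label{symbol}
The products $\lambda^l\alpha_\lambda^{i_1}\cdots\alpha_\lambda^{i_j}$ with $l+k_{i_1}+\dots+k_{i_j}\le d$ form a basis of $\s_j(d)$. The same holds for tensor powers in place of symmetric ones. In particular, if all indices are at least $a$, both spaces vanish for $d<ja$.
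\end{lemma}

\begin{proof}
Write a tensor-valued polynomial as $\sum_I c_I(\lambda)\,\alpha^{i_1}_\lambda\otimes\dots\otimes\alpha^{i_j}_\lambda$ for regular $\lambda$. Its component along $\alpha^{i_1}_0\otimes\dots\otimes\alpha^{i_j}_0$ is $c_I$. Its component along the product of the leading coefficients is $\lambda^{k_I}c_I$, where $k_I=k_{i_1}+\dots+k_{i_j}$. So $c_I$ is a polynomial of degree at most $d-k_I$. The symmetric case follows.
\end{proof}

\section{Bi-Hamiltonian structures of constant type}

In this section, we introduce the structures to which our criteria apply. We write $\{f,g\}_\cP=(\cP\,\dd f)g$.

\begin{definition}
A bi-Hamiltonian structure on $M$ has \textit{constant type} if the type of $(\cP(z),\cQ(z))$, eigenvalues included, does not depend on $z\in M$. It is \textit{Kronecker} if, in addition, there are no Jordan blocks. It is \textit{flat to order $j$} at $z$ if, in some chart, all derivatives of orders $1,\dots,j$ of the components of $\cP$ and $\cQ$ vanish at $z$.
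\end{definition}

For a structure of constant type, $H:=\Img\cP+\Img\cQ$ is a distribution. Its annihilator $\Ker\cP\cap\Ker\cQ$ is spanned by the members of index $0$ of a minimal system. If $H$ is integrable, the structure restricts to its leaves, and the restriction has the same blocks except for those of index $0$.

\begin{lemma}\label{H}
The distribution $H$ is integrable unless both $0$ and $1$ are indices.
\end{lemma}

\begin{proof}
If $0$ is not an index, then $H=TM$. Suppose that $1$ is not an index, and let $\beta$ be a $1$-form annihilating $H$. For regular $\lambda$, the distribution $\Img\cP_\lambda\subset H$ is integrable, so $\dd\beta$ vanishes on it. Hence $\dd\beta(\cP_\lambda\xi,\cdot)\in\s_1(1)$ for every covector $\xi$. By Lemma \ref{symbol}, both coefficients of this polynomial annihilate $H$. Thus $\dd\beta$ vanishes on $H$.
\end{proof}

\section{Flatness via polynomial Casimir families}

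In this section, we state two intermediate results. They are proved in Section \ref{sec:cas}.

\begin{definition}
A \textit{Casimir family} is a polynomial $F_\lambda$ in $\lambda$, with functions as coefficients, such that $\cP_\lambda\dd F_\lambda=0$. A \textit{complete system} at $z$ consists of Casimir families $F^1_\lambda,\dots,F^r_\lambda$ of degrees $k_1,\dots,k_r$ whose differentials at $z$ form a minimal system.
\end{definition}

\begin{theorem}\label{cas}
A structure of constant type is flat near $z$ if and only if it has a complete system at $z$.
\end{theorem}

For Kronecker structures, this is due to Gelfand--Zakharevich and Turiel \cite{GZ,T99,T10}; see \cite[Section 8]{Pan}. The step needed for smooth structures with Jordan blocks is the following counterpart of Turiel's analytic product theorem \cite{T11}.

\begin{theorem}\label{split}
Let $(\cP,\cQ)$ have constant type. Assume that $H$ is integrable, or that all eigenvalues lie in $\R\cup\{\infty\}$. Then $(\cP,\cQ)$ is locally the product of a Kronecker structure and a constant structure with only Jordan blocks.
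\end{theorem}

\begin{remark}\label{prod}
If the product of a structure $S$ of constant type with a constant structure is flat, then so is $S$. Indeed, a minimal system of $S$ at a point consists of differentials of Casimir families of the product, of the same degrees and linear in flat coordinates. Their restrictions to $S$ form a complete system.
\end{remark}

\section{Flatness via jets, densities, and tensors}

In this section, we state the main results. Recall that $N=\lfloor(k+1)/a\rfloor$, so that
\begin{equation}\label{ineq}
Na\le k+1<(N+1)a .
\end{equation}

\begin{theorem}\label{main}
A bi-Hamiltonian structure on a connected manifold is flat if and only if it has constant type and is flat to order $N$ at every point. For every type with $N\ge1$, there is a non-flat structure of this type which is flat to order $N-1$ at every point.
\end{theorem}

For a single block, $N=2$ in dimension three and $N=1$ in higher dimensions, in agreement with \cite{Iz3,T15}. For indices $(1,k)$ we get $N=k+1$, so no fixed order works in all dimensions, even in corank two. In practice, the theorem takes the following form.

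\begin{corollary}\label{test}
Let $(\cP,\cQ)$ have constant type. For a point $z$, choose a minimal system $\alpha^i_\lambda$ at $z$ and any coordinates $x$ centered at $z$. Consider the equations
\begin{equation}\label{lin}
\dd F^i_\lambda(0)=\alpha^i_\lambda,\qquad \cP_\lambda\,\dd F^i_\lambda=O(|x|^{N+1}),\qquad i=1,\dots,r,
\end{equation}
where $F^i_\lambda$ is an unknown polynomial of degree at most $N+1$ in $x$ and at most $k_i$ in $\lambda$. The structure is flat if and only if this finite linear system is consistent for every $z$.
\end{corollary}

\begin{remark}
Theorem \ref{main} also tells when a torsion-free connection with $\nabla\cP=\nabla\cQ=0$ forces flatness: this happens exactly for the types with $N\le1$. Indeed, such a connection makes the type constant, and normal coordinates show flatness to order $1$. Conversely, for a structure of constant type which is everywhere flat to order $1$, the linear equations on the Christoffel symbols are consistent and of constant rank, so they have a smooth local solution.
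\end{remark}

Next, we give the exact range of the criterion of \cite{Iz}. Flat structures are always locally unimodular, so only the converse is at issue.

\begin{theorem}\label{dens}
For a given type, the following conditions are equivalent.
\begin{enumerate}
\item Every unimodular structure of this type is flat.
\item At most one Kronecker block has positive index, and $0$, $1$ are not both indices.
\end{enumerate}
\end{theorem}

The conjecture in \cite{GZ} does not define the word ``natural''. We use the following definition, which covers in particular every tensor given by a continuous coordinate-independent expression in $\cP$, $\cQ$ and finitely many of their derivatives.

\begin{definition}\label{nat}
A \textit{natural tensor} for a given type is a rule $K$ assigning to each structure $S$ of this type a tensor field $K(S)$ of fixed valence. The rule must commute with diffeomorphisms and with restriction to open sets. Also, for any smooth family $S_\eps$ of structures of this type, the value $K(S_\eps)(z)$ must be continuous in $\eps$.
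\end{definition}

\begin{theorem}\label{tens}
Fix a type.
\begin{enumerate}
\item Suppose that $k<2a$ or no index is positive, and that $0$, $1$ are not both indices. Then there are finitely many natural tensors which vanish identically precisely on the flat structures.
\item In all other cases, there is a non-flat structure $S$ such that $K(S)\equiv0$ for every natural tensor $K$ that vanishes on flat structures.
\end{enumerate}
\end{theorem}

The smallest counterexample to the conjecture thus has indices $(0,1)$ and dimension $4$. The smallest one with all indices positive has indices $(1,2)$ and dimension $8$.

\section{Proof of the criterion in terms of Casimir families}\label{sec:cas}

We need Nirenberg's complex Frobenius theorem \cite{Ni}: if $D$ and $D+\bar D$ are involutive subbundles of $TM\otimes\C$, then in suitable local coordinates $(x_i,\zeta_j,t_l)$, with $\zeta_j$ complex, $D$ is spanned by the fields $\partial/\partial x_i$ and $\partial/\partial\bar\zeta_j$. Together with the Poincar\'e and Dolbeault lemmas with parameters, this gives:
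\begin{itemize}
\item[(P)] The annihilator of $D$ is locally spanned by differentials of functions, and every closed $1$-form along $D$ is locally of the form $\dd u|_D$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{split}]
After a real change of basis in the pencil, $\infty$ is regular. By induction, it suffices to split off near a point $z$ a constant factor of positive dimension on which $\cQ$ is non-degenerate. Indeed, the other factor again satisfies the hypotheses.

Fix an eigenvalue $\lambda_0$, and let $2n$ be the smallest dimension of a Jordan block with this eigenvalue. Put $\Pi_\mu:=\cP_{\lambda_0+\mu}$ and $D:=\Img\Pi_0$. This is an involutive subbundle. If $\lambda_0$ is real, we work with real functions. Otherwise we use complex-valued ones; then $D+\bar D=H\otimes\C$ is involutive by assumption. In both cases (P) applies. By (J), at each point every $\beta_0\in\Ker\Pi_0$ extends to a polynomial $\beta_\mu$ with $\Pi_\mu\beta_\mu=O(\mu^n)$, while some $\beta_0\in\Ker\Pi_0$ has no extension with $\Pi_\mu\beta_\mu=O(\mu^{n+1})$.

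\smallskip
\textit{Step 1. Every Casimir function $f_0$ of $\Pi_0$ extends to $F=\sum_{j<n}\mu^jf_j$ with $\Pi_\mu\dd F=O(\mu^n)$.}
Suppose that $F=\sum_{j<s}\mu^jf_j$ satisfies $\Pi_\mu\dd F=O(\mu^s)$. Then
\[
\Pi_\mu\dd F=\mu^sX,\qquad X:=\cQ\,\dd f_{s-1}.
\]
The field $X$ is Hamiltonian for all $\Pi_\mu$ with $\mu\ne0$, so it preserves the whole pencil. Let $s<n$. For $\beta_\mu$ as above,
\[
\mu^s\langle\beta_\mu,X\rangle=-\langle\dd F,\Pi_\mu\beta_\mu\rangle=O(\mu^n),
\]
so $X$ is a section of $D$. Hence $\Pi_0\beta\mapsto\langle\beta,X\rangle$ is a well-defined $1$-form along $D$. It is closed because $X$ preserves $\Pi_0$. By (P), $X=-\Pi_0\dd f_s$ for some $f_s$, and we replace $F$ by $F+\mu^sf_s$.

\smallskip
\textit{Step 2. Construction of a conjugate family.}
By (P), there is a Casimir function $f_0$ of $\Pi_0$ such that $\dd f_0(z)$ has no extension modulo $\mu^{n+1}$. Extend it as in Step 1, so that $\Pi_\mu\dd F=\mu^nX$ with $X=\cQ\,\dd f_{n-1}$. By the choice of $f_0$, we have $X(z)\notin D$. Since $X$ preserves $D$, the bundle $D'=D\oplus\langle X\rangle$ is involutive. If $\lambda_0$ is not real, then $D'+\bar D'=H\otimes\C$. So (P) applies to $D'$ as well. For a Casimir function $h$ of $\Pi_0$, the form along $D'$ which is $0$ on $D$ and $h$ on $X$ is closed. Therefore $Xu=h$ for some Casimir function $u$ of $\Pi_0$.

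We claim that there is $G=\sum_{j<n}\mu^jg_j$ with $\Pi_\mu\dd G=O(\mu^n)$ and $XG=1$. Start with an extension $G$ of a Casimir function $g_0$ satisfying $Xg_0=1$. Suppose that $XG=1+\mu^sh+O(\mu^{s+1})$ with $1\le s<n$. Since $\Pi_\mu\dd(XG)=[X,\Pi_\mu\dd G]=O(\mu^n)$, the function $h$ is a Casimir of $\Pi_0$. Solve $Xu=h$, extend $u$ to $U$ by Step 1, and replace $G$ by $G-\mu^sU$ truncated modulo $\mu^n$. This increases $s$, and the claim follows.

\smallskip
\textit{Step 3. Brackets of the coefficients.}
With $f_{-1}=g_{-1}=0$, we have $\Pi_0\dd f_j=-\cQ\,\dd f_{j-1}$ and $\Pi_0\dd g_j=-\cQ\,\dd g_{j-1}$ for $0\le j<n$. Hence
\[
\{f_i,g_j\}_\cQ=-\{f_{i+1},g_j\}_{\Pi_0}=\{f_{i+1},g_{j-1}\}_\cQ\qquad(i<n-1).
\]
Together with $\{f_{n-1},g_j\}_\cQ=Xg_j=\delta_{j,0}$, this gives $\{f_i,g_j\}_\cQ=\delta_{i+j,n-1}$. Likewise, $\{f_i,f_j\}_\cQ$ and $\{g_i,g_j\}_\cQ$ depend only on $i+j$, so they vanish by skew-symmetry.

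Let $\cY$ be the span of the $f_j$ and $g_j$ over the constants. The bracket $\cQ$ is constant and non-degenerate on $\cY$. Moreover, $\cP\,\dd y=\cQ\,\dd(Ry)$ for $y\in\cY$, where $R$ is an operator on $\cY$ with the single eigenvalue $-\lambda_0$. If $\lambda_0$ is not real, then $\{Ry,y'\}_\cQ=\{y,\bar Ry'\}_\cQ$ for $y\in\cY$, $y'\in\bar\cY$. As $R$ and $\bar R$ have disjoint spectra, $\cY$ and $\bar\cY$ are $\cQ$-orthogonal. In this case we replace $\cY$ by the space of real functions in $\cY\oplus\bar\cY$, and $R$ by the restriction of $R\oplus\bar R$.

\smallskip
\textit{Step 4. Splitting.}
The fields $\cQ\,\dd y$, $y\in\cY$, commute and span a distribution complementary to the level sets of $\cY$. A basis $y_i$ of $\cY$ and a full set of first integrals $w_j$ of this distribution form a chart. The brackets $\{y_i,y_j\}$ are constant and $\{y_i,w_j\}=0$, for both $\cP$ and $\cQ$. For generic $\lambda$, the fields $\cP_\lambda\dd y$ span the same distribution. So, by the Jacobi identity, $\{w_i,w_j\}_{\cP_\lambda}$ depends only on $w$. This is the required product.
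\end{proof}

\begin{proof}[Proof of Theorem \ref{cas}]
In flat coordinates, linear functions give a complete system. Conversely, let a complete system be given. Its members of index $0$ are first integrals which show that $H$ is integrable. By Theorem \ref{split}, and after restricting the families to the Kronecker factor, we may assume that the structure is Kronecker. This case is known, but we include a short proof.

Write $F^i_\lambda=\sum_j\lambda^jf_{ij}$. By (K), the functions $f_{ij}$ are independent and commute in both brackets. Let $p,q,s$ run over the $n=\sum k_i$ pairs $(i,j)$ with $j\ge1$. Since $\Ker\cP$ is spanned by the $\dd f_{i0}$, the commuting fields $\cP\,\dd f_p$ are independent. So we can complete the $f_{ij}$ to a chart by functions $\theta_p$ with $\{\theta_p,f_q\}_\cP=\delta_{pq}$. For $p=(i,j)$, put $\partial_p=\partial/\partial f_{ij}$ and $\partial'_p=\partial/\partial f_{i,j-1}$. The equations $\cP_\lambda\dd F^i_\lambda=0$ show that $\{\theta_p,\cdot\}_{\cP_\lambda}=\partial_p-\lambda\partial'_p$ on functions of $f$.

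It remains to remove the brackets $\{\theta_p,\theta_q\}_{\cP_\lambda}=\sigma_{pq}-\lambda\sigma'_{pq}$. By the Jacobi identity, they depend only on $f$, and
\[
\sum\nolimits_{\rm cyclic}(\partial_p-\lambda\partial_p')(\sigma_{qs}-\lambda\sigma'_{qs})=0.
\]
By the Poincar\'e lemma, a substitution $\theta_p\mapsto\theta_p+g_p(f)$ makes $\sigma=0$. Then
\begin{equation}\label{syz}
\sum\nolimits_{\rm cyclic}\partial_p\sigma'_{qs}=\sum\nolimits_{\rm cyclic}\partial'_p\sigma'_{qs}=0 .
\end{equation}
A further substitution $\theta_p\mapsto\theta_p+\partial_ph(f)$ keeps $\sigma=0$. It makes $\sigma'=0$ provided that
\begin{equation}\label{minors}
(\partial_p\partial'_q-\partial_q\partial'_p)h=\sigma'_{pq}\qquad\text{for all }p,q.
\end{equation}
The symbols of these operators are the maximal minors of a $2\times n$ matrix of linear forms. Their complex zero set is a union of subspaces of codimension $n$ parametrized by $\C\mathbb P^1$, so it has codimension at least $n-1$. Therefore the Eagon--Northcott complex of the matrix is exact \cite[Appendix A2.6]{Ei}, which means that the cyclic relations \eqref{syz} generate all syzygies of the minors. By the Ehrenpreis--Malgrange theorem \cite[Section 7.6]{Ho}, a system with constant coefficients whose right-hand side satisfies all syzygies has a smooth solution on a convex open set. So \eqref{minors} is solvable, and all brackets become constant.
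\end{proof}

\section{Proof of the flatness criteria}

The following proposition contains the analytic part of Theorem \ref{main}. Its last step extends an observation of Turiel \cite{T15} for a single block: a $2$-form divisible by the kernels of all brackets of the pencil vanishes in dimension at least five.

\begin{proposition}\label{leaf}
Let $(\cP,\cQ)$ have constant type, and let $H$ be integrable. Suppose that, for each point $z$, system \eqref{lin} for the restriction of $(\cP,\cQ)$ to the leaf of $H$ through $z$ is consistent for some minimal system. Then $(\cP,\cQ)$ is flat.
\end{proposition}

\begin{proof}
The first integrals of $H$ provide the Casimir families of index $0$. By Theorem \ref{cas}, it suffices to construct the remaining ones. We work along the leaves of $H$: all jets, forms and kernels below are leafwise. In particular, all indices are at least $a$. Fix a positive index $d$ and put $m=N+1\ge2$. By \eqref{ineq}, $d+1<ma$.

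\smallskip
\textit{Step 1. A connection.}
Let $J^j$ be the bundle of $j$-jets of polynomials $F_\lambda$ of degree at most $d$ in $\lambda$. Let $R_j\subset J^j$ consist of the jets for which $\cP_\lambda\dd F_\lambda$ vanishes together with its derivatives of order less than $j$. The kernel of $R_j\to R_{j-1}$ is $\s_j(d)$.

Take a solution $F^i_\lambda$ of \eqref{lin} at $z$ with $F^i_\lambda(z)=0$. By the Leibniz rule, the products $\lambda^lF^{i_1}_\lambda\cdots F^{i_j}_\lambda$ with $l+k_{i_1}+\dots+k_{i_j}\le d$ define elements of $R_m$. By Lemma \ref{symbol}, their lowest-order terms give bases of all the spaces $\s_j(d)$. Consequently, for $j\le m$, the maps $R_j\to R_{j-1}$ are onto and $R_j$ has constant dimension, so it is a smooth vector bundle over $M$. Since $\s_m(d)=0$, the projection $R_m\to R_{m-1}$ has an inverse $\iota$.

Let $\cD$ be the Spencer operator \cite{Sp}, given in coordinates by $(\cD s)_I=\dd s_I-\sum_is_{I+i}\,\dd x_i$. It takes $R_j$-valued forms to $R_{j-1}$-valued forms, commutes with the projections, and satisfies $\cD^2=0$. Sections killed by $\cD$ are jets of functions. Then $\nabla:=\cD\iota$ is a connection on $R_{m-1}$, and its parallel sections are jets of Casimir families.

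\smallskip
\textit{Step 2. The connection is flat.}
Let $s$ be a section of $R_{m-1}$, and let $\kappa=\nabla^2s$. The projection of $\kappa$ to $J^{m-2}$ is $\cD\cD\iota s=0$. So $\kappa$ is a $2$-form with values in $\s_{m-1}(d)$. Also, $\cD\kappa=\cD\cD\iota\nabla s=0$. Fix a point, and view $\kappa_\lambda(u,v)$ as a homogeneous polynomial of degree $m-1$ on the tangent space. Then the last identity reads
\[
\partial_u\kappa_\lambda(v,w)+\partial_v\kappa_\lambda(w,u)+\partial_w\kappa_\lambda(u,v)=0 .
\]
Let $\lambda$ be regular, and take $u=\cP_\lambda\xi$ for a fixed covector $\xi$. The first term vanishes, so $\partial_w\kappa_\lambda(u,v)$ is symmetric in $v,w$. Hence
\[
\kappa_\lambda(u,v)=\partial_vh_\lambda,\qquad\text{where } h_\lambda(x):=\tfrac1m\,\kappa_\lambda(\cP_\lambda\xi,x)(x).
\]
For $u'\in\Img\cP_\lambda$, we have $\partial_v\partial_{u'}h_\lambda=\partial_{u'}\kappa_\lambda(u,v)=0$ for all $v$. As $m\ge2$, it follows that $\partial_{u'}h_\lambda=0$. Thus $h_\lambda\in\s_m(d+1)=0$.

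We have shown that $\kappa_\lambda(u,\cdot)=0$ for $u\in\Img\cP_\lambda$. So $\kappa_\lambda$ is a polynomial of degree at most $d$ with values in $(\Ker\cP_\lambda)^{\otimes(m+1)}$. By Lemma \ref{symbol}, $\kappa=0$.

\smallskip
\textit{Step 3. Conclusion.}
For $k_i=d$, extend the jet of $F^i_\lambda$ at $z$ to a smooth section of $R_{m-1}$ over a transversal to $H$. Then extend it along the leaves by parallel transport. This gives a smooth Casimir family with the same leafwise differential at $z$ as $F^i_\lambda$. Doing this for all positive indices, we obtain a complete system.
\end{proof}

\begin{proof}[Proof of the criterion in Theorem \ref{main} and of Corollary \ref{test}]
A flat structure has constant type and is flat to order $N$. If a structure is flat to order $N$ at $z$, then functions which are linear in the corresponding chart satisfy \eqref{lin}, and so do their Taylor polynomials in any other chart. It remains to deduce flatness from the consistency of \eqref{lin} at all points.

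If $0$, $1$ are not both indices, then $H$ is integrable by Lemma \ref{H}. Otherwise $N\ge2$. For $k_i=0$ and any sections $u,v$ of $H$, equations \eqref{lin} give $uF^i,\,vF^i=O(|x|^2)$, whence $([u,v]F^i)(z)=0$. Since these $\dd F^i(z)$ span the annihilator of $H$, the distribution is again integrable. Now restrict the remaining $F^i_\lambda$ to the leaves and apply Proposition \ref{leaf}.
\end{proof}

\begin{proof}[Proof of the implication $2\Rightarrow1$ in Theorem \ref{dens}]
We adapt the argument of \cite{Iz}. By Lemma \ref{H}, the distribution $H$ has a full set of first integrals $t_1,\dots,t_s$. If no index is positive, they form a complete system. Otherwise, let $\omega$ be a bi-invariant density, and let $2n$ be the rank of the pencil. For regular real $\lambda$, consider the contraction $\beta_\lambda$ of $\omega$ with $\Lambda^n\cP_\lambda$. In a Darboux chart for $\cP_\lambda$, the coefficient of $\omega$ is a Casimir function, so $\beta_\lambda$ is closed. By the Jordan--Kronecker normal form,
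\[
\beta_\lambda=\chi(\lambda)\,\dd t_1\wedge\dots\wedge\dd t_s\wedge\alpha_\lambda .
\]
Here $\chi$ is the monic polynomial proportional to the Pfaffian of the Jordan part, and the $1$-form $\alpha_\lambda$ along $H$ is a minimal system on each leaf. The coefficients of $\chi$ are constant, since the type is constant. So $\alpha_\lambda$ is closed along the leaves. Its leafwise primitive, together with $t_1,\dots,t_s$, is a complete system, and Theorem \ref{cas} applies.
\end{proof}

\section{Non-flat examples}\label{sec:ex}

In this section, we show that Theorems \ref{main} and \ref{dens} are sharp. We use the standard passage from webs to bi-Hamiltonian structures; see \cite{Pan}.

Let $Z_p=X_p+\lambda Y_p$, $p=1,\dots,n$, be vector fields on a manifold $\cB$. Assume that they are independent for all $\lambda\in\C$, that the $Y_p$ are independent, and that the span $D_\lambda$ of the $Z_p$ is integrable for real $\lambda\ne0$. Then $[Z_p,Z_q]=\sum c_{pq}^sZ_s$. The coefficients are rational in $\lambda$, have no finite poles, and are $O(\lambda)$ at infinity, so they are affine in $\lambda$. For functions $f,g$ on $\cB$, put
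\[
\{f,g\}_\lambda=0,\qquad\{\theta_p,f\}_\lambda=Z_pf,\qquad\{\theta_p,\theta_q\}_\lambda=\sum c_{pq}^s\theta_s .
\]
This is a pencil of Poisson brackets on $\cB\times\R^n$ without Jordan blocks. The kernel of $\cP_\lambda$ is the annihilator of $D_\lambda$ in $T^*\cB$, and the indices add up to $n$.

Two frames spanning the same $D_\lambda$ differ by a matrix which has no poles in $\lambda$, finite or infinite, and is therefore independent of $\lambda$. This has the following consequence.
\begin{itemize}
\item[(L)] A diffeomorphism taking each $D_\lambda$ to $D'_\lambda$ lifts to an isomorphism of the bi-Hamiltonian structures which is linear in $\theta$. If the diffeomorphism is tangent to the identity at the origin, and the two frames agree there, then the lift is tangent to the identity at the origin.
\end{itemize}

\begin{example}[Two positive indices]\label{two}
Let $1\le a\le k$. On the space with coordinates $x_0,\dots,x_a$, $y_0,\dots,y_k$, put $x(\lambda)=\sum x_j\lambda^j$ and $y(\lambda)=\sum y_j\lambda^j$. Let $w=\sum_{l=0}^kw_l\lambda^l$ be a polynomial expression in $x_0$, $x(\lambda)$, $y(\lambda)$ which has degree at most $k$ in $\lambda$. Consider the frame
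\[
\partial_{x_j}-\lambda\partial_{x_{j-1}}+\delta_{j,1}\sum\nolimits_lw_l\partial_{y_l}\quad(1\le j\le a),\qquad
\partial_{y_j}-\lambda\partial_{y_{j-1}}\quad(1\le j\le k).
\]
For $\lambda\ne0$, its span is given by
\begin{equation}\label{pf}
\dd x(\lambda)=0,\qquad\lambda\,\dd y(\lambda)+w\,\dd x_0=0 .
\end{equation}
This is the pull-back of a line field on the $3$-space with coordinates $x_0,x(\lambda),y(\lambda)$, so it is integrable. Denote the resulting structure by $S[w]$. Its kernel contains the polynomials $\dd x(\lambda)$ and $\dd y(\lambda)+\lambda^{-1}(w\,\dd x_0-w_0\,\dd x(\lambda))$, of degrees $a$ and $k$. Since the indices add up to $a+k$, they are $(a,k)$.
\end{example}

\begin{proposition}\label{S}
The structure $S:=S[x_0^N]$ is unimodular, homogeneous, and flat to order $N-1$ at every point. It is not flat.
\end{proposition}

\begin{proof}
The fields of the frame commute and are divergence-free, so the coordinate density is bi-invariant.

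The structure is invariant under translations in all coordinates except $x_0$. A translation in $x_0$ adds to $w$ the derivative of a polynomial $\chi(x_0)$ of degree at most $N$. For $w=\phi'(x_0)$, the first integrals of \eqref{pf} are $x(\lambda)$ and $y(\lambda)+\lambda^{-1}\phi(x_0)$. So the added term is removed by the substitution
\[
y(\lambda)\mapsto y(\lambda)+\lambda^{-1}\big(\chi(x_0)-\chi(x(\lambda))\big),
\]
which is allowed because its degree in $\lambda$ is at most $\max(k,Na-1)=k$. By (L), the automorphism group of $S$ is transitive. At the origin, $S$ is visibly flat to order $N-1$; hence it is so everywhere.

Suppose that $S$ is flat, and put $m=N+1$. Then there is a Casimir family $F_\lambda$ of degree $k$ with $F_\lambda(0)=0$ and $\dd F_\lambda(0)=\dd y(\lambda)$. For $\lambda\ne0$,
\[
F_\lambda=\Phi_\lambda\Big(x(\lambda),\,y(\lambda)+\frac{x_0^m}{m\lambda}\Big),\qquad\Phi_\lambda(\xi,\eta)=\eta+O(\xi^2+\eta^2).
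\]
Let $c(\lambda)$ be the Taylor coefficient of $\xi^m$ in $\Phi_\lambda$. The coefficients of $x_0^m$ and $x_a^m$ in $F_\lambda$ are $c(\lambda)+1/(m\lambda)$ and $\lambda^{ma}c(\lambda)$. The first is a polynomial, so the second contains the term $-\lambda^{ma-1}/m$. But $ma-1>k$ by \eqref{ineq}, a contradiction.
\end{proof}

\begin{example}[Heisenberg structure and its quotient]\label{heis}
On $\R^3$, take $X=\partial_{u_1}$ and $Y=\partial_{u_2}+u_1\partial_{u_3}$. The structure $\partial_\theta\wedge(X+\lambda Y)$ has indices $(0,1)$ and is unimodular. It is not flat, since $H$ is not integrable. (A different example of this kind is given in \cite{Iz}.)

The field $\Delta=u_1\partial_{u_1}+u_2\partial_{u_2}+2u_3\partial_{u_3}$ commutes with $\sqrt{u_3}\,X$ and $\sqrt{u_3}\,Y$. In the coordinates $v_i=u_i/\sqrt{u_3}$ on its orbit space, these two fields become
\[
\partial_{v_1},\qquad\partial_{v_2}-\tfrac12v_1(v_1\partial_{v_1}+v_2\partial_{v_2}).
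\]
Near $v=0$, they define a three-dimensional structure $S_\Delta$ with the single index $1$. A bi-invariant density $\rho\,\dd v_1\dd v_2\dd\theta$ would satisfy $\rho=\rho(v_2)$ and $\rho'/\rho=3v_1/(2-v_1v_2)$. This is impossible, so $S_\Delta$ is nowhere flat.
\end{example}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{dens}]
By Remark \ref{prod}, an example can be supplemented by any constant blocks. If at least two blocks have positive index, Proposition \ref{S} settles both theorems. If $0$ and $1$ are both indices, the Heisenberg structure settles Theorem \ref{dens}.

It remains to show that $N$ is optimal when exactly one index $k$ is positive. For $k\ge2$, we have $N=1$, and any non-flat structure with a single block will do; such structures are given in \cite[Example 1]{T15}. For $k=1$, we have $N=2$, and we use $S_\Delta$. By (L), its two vector fields may be multiplied by a common function. Choose this function so that their commutator vanishes at a given point. Then, in the coordinates given by their successive flows, both fields are constant to first order at that point. So $S_\Delta$ is flat to order $1$ everywhere.
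\end{proof}

\section{Proof of the theorem on natural tensors}

\begin{proof}[Proof of part 2 of Theorem \ref{tens}]
Let $K$ be a natural tensor vanishing on flat structures. Suppose that $S_\eps$ and $S'_\eps$ are smooth families of the given type near the origin. Suppose also that, for each $\eps\ne0$, their germs are isomorphic by a map tangent to the identity at the origin. Then $K(S_\eps)(0)=K(S'_\eps)(0)$ for $\eps\ne0$, and hence for $\eps=0$. In particular, if $S'_0$ is flat, then $K(S_0)(0)=0$. This argument is unaffected by taking the product with a constant structure. By Remark \ref{prod}, it therefore suffices to treat the indices $(a,k)$ with $k\ge2a$, and the indices $(0,1)$.

\smallskip
\textit{The case $k\ge2a$.} Here $N\ge2$. In the notation of Example \ref{two}, put
\[
S_\eps:=S\big[x_0^{N-2}\big(\eps y(\lambda)+x(\lambda)^2\big)\big],\qquad S'_\eps:=S\big[\eps x_0^{N-2}y(\lambda)\big].
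\]
The substitution $y(\lambda)\mapsto y(\lambda)+x(\lambda)^2/\eps$ is allowed because $2a\le k$. It is tangent to the identity, and by \eqref{pf} and (L) it identifies $S_\eps$ with $S'_\eps$. Since $S'_0$ is constant, $K(S_0)(0)=0$.

The first integrals of \eqref{pf} for $S_0$ are $x(\lambda)$ and
\[
y(\lambda)+\frac{x_0^{N-1}x(\lambda)^2}{(N-1)\lambda}=\tilde y(\lambda)+\frac{x_0^{N+1}}{(N-1)\lambda},\qquad
\tilde y(\lambda):=y(\lambda)+\frac{x_0^{N-1}\big(x(\lambda)^2-x_0^2\big)}{(N-1)\lambda}.
\]
As $\tilde y$ is a polynomial of degree $k$ in $\lambda$, rescaling it identifies $S_0$ with the structure $S$ of Proposition \ref{S}. That structure is homogeneous, so $K(S)\equiv0$. Yet $S$ is not flat.

\smallskip
\textit{The case $(0,1)$.} In the notation of Example \ref{heis}, fix a point $z=(u_1,u_2,1)$ with $u_1,u_2$ small. Then $X,Y,\Delta$ are independent at $z$. The fields $\partial_{u_1}+u_2\partial_{u_3}$, $\partial_{u_2}$, $\partial_{u_3}$ commute with $X$ and $Y$. Let $T$ be their constant linear combination with $T(z)=\Delta(z)$.

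For $E\in\{\Delta,T\}$, choose coordinates $(\xi_1,\xi_2,s)$ centered at $z$ such that $E=\partial_s$, $X(z)=\partial_{\xi_1}$, and $Y(z)=\partial_{\xi_2}$. If $E=\Delta$, multiply $X,Y$ by $\sqrt{u_3}$, so that in both cases they commute with $E$. In the coordinates $(\xi_1,\xi_2,t=\eps s)$, the two fields read
\[
\bar X+\eps f(\xi)\partial_t,\qquad\bar Y+\eps g(\xi)\partial_t,
\]
where $\bar X,\bar Y$ are their projections to the $\xi$-plane. These formulas define a family $S^E_\eps$ with indices $(0,1)$ which is smooth through $\eps=0$.

The charts for $\Delta$ and $T$ have the same differential at $z$. So, by (L), for $\eps\ne0$ the germs of $S^\Delta_\eps$ and $S^T_\eps$ are isomorphic by a map tangent to the identity. The commuting pairs $X,T$ and $Y,T$ preserve the standard volume. Therefore, for $E=T$, the fields $\bar X,\bar Y$ preserve an area form, and the three-dimensional structure they define is unimodular, hence flat. So $S^T_0$ is flat, and $K(S^\Delta_0)(0)=0$.

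Finally, $S_0^\Delta$ is the germ of $S_\Delta\times\R$ at the point $v=(u_1,u_2)$, $\theta=t=0$, where $\R$ carries the zero brackets. Since $(u_1,u_2)$ was arbitrary, and translations in $\theta$ and $t$ are automorphisms, $K$ vanishes on $S_\Delta\times\R$ near the origin. This structure is nowhere flat.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{tens}]
By Lemma \ref{H}, the distribution $H$ is integrable. If no index is positive, all structures of the type are flat by Theorem \ref{cas}. Otherwise $k<2a$ and $N\le2$. We first construct an obstruction which depends on a frame, and then turn it into tensors.

\smallskip
\textit{Step 1. Normal coordinates.}
On the leaf of $H$ through $z$, the kernels of the regular brackets span a codistribution of constant rank. It is generated by differentials of Casimir functions, so it defines a foliation. Let $\cB$ be the local leaf space of this foliation. The symplectic leaves of a regular bracket $\cP_\lambda$ project to a foliation $D_\lambda$ of $\cB$.

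Fix a constant structure of the given type on a vector space $V$, and let $\Gamma\subset\mathrm{GL}(V)$ be its stabilizer. For this model, $\cB$ is a vector space $W$, the foliations are given by subspaces $D^0_\lambda$, and the coefficients of the linear Casimir families $\ell^i_\lambda$ of positive index are coordinates on $W$. Choose $k+2$ regular real values $\lambda_\nu$ and complements $C_\nu$ to $D^0_{\lambda_\nu}$ in $W$.

The isomorphisms $e\colon V\to T_zM$ of pairs of bivectors form a principal $\Gamma$-bundle. Each $e$ induces an isomorphism $\bar e\colon W\to T_z\cB$. Consider charts $\varphi\colon(W,0)\to(\cB,z)$ with $\dd\varphi(0)=\bar e$. In such a chart, the tangent space to $D_{\lambda_\nu}$ at $x$ is the graph of a map $\gamma_\nu(x)\colon D^0_{\lambda_\nu}\to C_\nu$, with $\gamma_\nu(0)=0$. Let $\gamma^{(j)}$ be the Taylor term of degree $j$ of $\gamma=(\gamma_\nu)$.

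Compose $\varphi$ with $x\mapsto x+h(x)$, where $h$ is homogeneous of degree $j+1\ge2$. This leaves the terms of degree less than $j$ unchanged, and subtracts from $\gamma^{(j)}$ the term
\[
L_jh:=\big(\dd h|_{D^0_{\lambda_\nu}}\bmod D^0_{\lambda_\nu}\big)_\nu .
\]
The map $L_j$ is injective. Indeed, if $L_jh=0$, then $\ell^i_\lambda\circ h$ is a Casimir function of the model for all $\lambda=\lambda_\nu$. The Casimir equation has degree at most $k+1$ in $\lambda$, so it then holds for all $\lambda$. Thus $\ell^i_\lambda\circ h$ lies in the leafwise space $\s_{j+1}(k_i)$, which is zero as $k_i<2a$. Hence $h=0$.

Fix complements to the images of $L_1$ and $L_2$. For each $e$, there is a unique $3$-jet of a chart $\varphi$ for which $\gamma^{(1)}$ and $\gamma^{(2)}$ lie in these complements. Put $\kappa(e):=(\gamma^{(1)},\gamma^{(2)})$. This depends smoothly on $e$, and on any parameters in the structure.

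For a flat structure, $\kappa\equiv0$. Conversely, suppose that $\kappa(e)=0$. Then the pull-backs $F^i_\lambda$ of $\ell^i_\lambda\circ\varphi^{-1}$ to the leaf satisfy $\cP_\lambda\dd F^i_\lambda=O(|x|^3)$ for $\lambda=\lambda_\nu$, and hence for all $\lambda$. Since $N\le2$, Proposition \ref{leaf} shows that $\kappa\equiv0$ implies flatness.

\smallskip
\textit{Step 2. Passing to tensors.}
Let $g\in\Gamma$ induce $\bar g\in\mathrm{GL}(W)$. To compute $\kappa(eg)$, one passes to the chart $\varphi\circ\bar g$ and repeats the normalization. Both operations are polynomial in $\kappa(e)$ and in the entries of $\bar g^{\pm1}$, by formulas which do not depend on the structure. Therefore all the functions $u_e\colon g\mapsto\kappa(eg)$ lie in one finite-dimensional space $U$ of vector-valued regular functions on $\Gamma$. We may take $U$ to be invariant under left translations. Then $u_{eg}=g^{-1}\cdot u_e$.

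The group $\Gamma$ is the stabilizer of a vector in the $\mathrm{GL}(V)$-module $\Lambda^2V\oplus\Lambda^2V$. By a theorem of Bia\l ynicki-Birula, Hochschild and Mostow \cite{BHM}, every finite-dimensional rational module over such a subgroup embeds into a rational $\mathrm{GL}(V)$-module. So there is a $\Gamma$-equivariant embedding $i$ of $U$ into a finite sum of spaces $V^{\otimes p}\otimes(V^*)^{\otimes q}$. The element $K(z):=e_*\,i(u_e)$ does not depend on the choice of $e$ over $z$. Its summands are natural tensors, and they vanish identically if and only if $\kappa\equiv0$, that is, if and only if the structure is flat.
\end{proof}

\end{document}
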